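\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathcal L}
\newcommand{\TT}{\mathcal T}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\LB}{\mathrm{LB}}
\newcommand{\LBe}{\mathrm{LB}^{\mathrm{ext}}}

\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Leg}{Leg}

\begin{document}

\title[Legendrian and transverse unlinks]{The homotopy type of the spaces
of Legendrian and transverse unlinks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the space of standard transverse (resp.\ Legendrian) unlinks in
the $3$-sphere has the weak homotopy type of a configuration space of disjoint
complex lines (resp.\ Lagrangian planes) in the $4$-ball. In $\R^3$ we obtain
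similar models and compute the motion groups. The proof reduces the space of
Legendrian or transverse realisations of any split link to those of its pieces.
\end{abstract}

\maketitle

\section{Introduction}
The complex tangent lines of the unit sphere $S^3\subset\C^2$ form its standard
contact structure, and deleting a point yields the standard contact structure
on~$\R^3$. For $M=S^3$ or $\R^3$, let $\LL_n(M)$ be the space of Legendrian
unlinks in $M$ with $n$ components, each of Thurston--Bennequin invariant~$-1$.
Let $\TT_n(M)$ be the space of transverse unlinks with $n$ components, each of
self-linking number~$-1$. By an unlink we mean a submanifold smoothly isotopic
to the trivial link. All spaces carry the $C^\infty$-topology.

The smooth counterparts of these spaces are known. By Hatcher~\cite{hatc83},
the space of unknots in $S^3$ is homotopy equivalent to that of great circles.
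Brendle and Hatcher~\cite{brha13} proved that the space of unlinks is homotopy
equivalent to the space of configurations of \emph{rings}, that is, of pairwise
disjoint and unlinked round circles. Fern\'andez, Mart\'inez-Aguinaga and
Presas~\cite{fmp} established the contact version of Hatcher's theorem, which
describes $\LL_1(S^3)$ and $\TT_1(S^3)$. For $n\geq 2$ the components can pass
through one another, and to our knowledge not even the fundamental groups of
the spaces above have been computed.

In this note we prove the contact version of the Brendle--Hatcher theorem.
Call a finite set of affine real $2$-planes in $\C^2$ a \emph{disjoint
configuration} if each plane meets the open unit ball, and no two have a common
point in the closed unit ball.

\begin{thm}
\label{thm:main}
{\rm (a)} Intersecting with $S^3$ defines a weak homotopy equivalence from the
space of disjoint configurations of $n$ complex lines to $\TT_n(S^3)$. The
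space of disjoint configurations of $n$ Lagrangian planes is weakly homotopy
equivalent to $\LL_n(S^3)$.

{\rm (b)} The space $\TT_n(\R^3)$ is weakly homotopy equivalent to the space of
configurations of $n$ rings in horizontal planes, and $\LL_n(\R^3)$ to that of
$n$ rings in vertical planes.
\end{thm}

The two ring spaces in (b) are called $\mathcal{UR}_n$ and $\mathcal{VR}_n$
in~\cite{brha13}.

The fundamental group of the space of smooth unlinks in $\R^3$ is the extended
loop braid group $\LBe_n$, see~\cite{dami17}. Recording how a motion permutes
and reverses the components gives a surjection $\LBe_n\to\Z_2\wr\Sym_n$, where
$\Sym_n$ is the symmetric group. The preimage of $\Sym_n$ is the loop braid
group~$\LB_n$.

\begin{cor}
\label{cor:motion}
The spaces $\TT_n(\R^3)$ and $\LL_n(\R^3)$ are path connected, with
\[ \pi_1(\TT_n(\R^3))\cong\LB_n,\qquad
\pi_1(\LL_n(\R^3))\cong\LBe_n\times_{\Z_2\wr\Sym_n}(\Z\wr\Sym_n).\]
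In particular, the Legendrian motion group of the standard unlink maps onto the
smooth one, with kernel~$\Z^n$.
\end{cor}

These results rest on a statement about arbitrary split links. For an embedding
$L$ of a closed oriented $1$-manifold into a contact $3$-manifold, write
$\Emb(L)$ for its path component in the space of smooth embeddings, and
$\Leg(L)\subset\Emb(L)$ for the subspace of Legendrian embeddings.

\begin{thm}
\label{thm:split}
Let $(M,\xi)$ be a connected tight contact $3$-manifold without boundary. Let
$L=L_0\sqcup L_1\sqcup\dots\sqcup L_n$ be a link such that the sublinks
$L_1,\dots,L_n$ lie in pairwise disjoint balls that miss the (possibly empty)
sublink~$L_0$. Then the square of restriction and inclusion maps
\[ \begin{CD}
\Leg(L) @>>> \prod_{i=0}^n\Leg(L_i)\\
@VVV @VVV\\
\Emb(L) @>>> \prod_{i=0}^n\Emb(L_i)
\end{CD} \]
is homotopy cartesian. So is the analogous square of transverse embeddings.
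\end{thm}

Thus the ways in which the pieces move around and through each other are the
same in the contact and in the smooth category. The smooth problem has been
studied, by means of separating spheres, by Boyd and Bregman~\cite{bobr25}. We
do not determine the spaces $\Leg(L_i)$ of the individual pieces. For some
non-split links this is done by Fern\'andez and Min~\cite{femi}. Legendrian
motion groups were introduced by Corrigan and Nonino~\cite{cono}, who relate
them, for knots in~$S^3$, to contact mapping class groups.

The contact geometric input for Theorem~\ref{thm:split} is the description
in~\cite{fmp} of the space of standard spheres in a tight contact manifold.
That description extends a theorem of Colin~\cite{coli97} to families, and it
builds on the contractibility of the space of tight contact structures on the
ball~\cite{elmi}. Fern\'andez and Mu\~noz-Ech\'aniz~\cite{femu25} used it to
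split spaces of contact structures along a connected sum.
Proposition~\ref{prop:cut} below is the counterpart of their result for links.
To pass from homotopy pullbacks to the finite-dimensional models of
Theorem~\ref{thm:main}, we let rings degenerate to points and argue by
induction. The way we shrink rings in $\R^3$ is taken from \cite{brha13} and
goes back to Freedman and Skora~\cite{frsk87}.

\section{A homotopy cartesian square}
\label{section:square}
Contact structures are cooriented and positive, and transverse embeddings are
positively transverse. We call a commutative square \emph{cartesian} if it is
homotopy cartesian. This means that the homotopy fibres of two parallel arrows
are mapped to each other by weak equivalences, for all base points.

Let $(M,\xi)$ be a tight contact $3$-manifold without boundary, not necessarily
compact or connected. Fix a closed oriented $1$-manifold~$\Lambda$. Write $E(M)$
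for the space of embeddings $\Lambda\to M$. The subspace $E^\xi(M)$ consists of
the Legendrian embeddings or of the transverse ones; both cases are treated
at once. For $e\in E(M)$, let
\[ \Phi(e,M):=\text{homotopy fibre of $E^\xi(M)\to E(M)$ over $e$}. \]
The group of orientation-preserving diffeomorphisms of $\Lambda$ preserves
$E^\xi(M)$, and the quotient map on $E(M)$ is a principal bundle. Hence
$\Phi(e,M)$ does not change if we divide out by reparametrisations.

Let $S(M)$ be the space of embeddings $S^2\to M$. Such an embedding is
\emph{standard} if it induces the same oriented characteristic foliation as the
inclusion of the unit sphere in $(\R^3,\ker(dz+x\,dy-y\,dx))$. Write $S^\xi(M)$
for the subspace of standard embeddings. Choose a Riemannian metric on~$M$.
The differential of $j\in S(M)$ at the north pole determines, by the
Gram--Schmidt process, a positive orthonormal frame. Expressing the positive
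unit normal of $\xi$ in this frame defines a map
\[ g\colon S(M)\longrightarrow S^2, \]
which is constant on $S^\xi(M)$. We use the following result.

\begin{thm}[{\cite[Theorem~1.2.4]{fmp}}]
\label{thm:spheres}
For every base point in $S^\xi(M)$ and every $k\geq 1$, the map $g$ induces a
bijection $\pi_k(S(M),S^\xi(M))\to\pi_k(S^2)$.
\end{thm}

In \cite{fmp} the manifold is compact, possibly with boundary, and $\pi_k(S^2)$
appears as $\pi_k(\mathrm{SO}(3),\mathrm U(1))$. The version above follows,
because a compact family of spheres lies in a compact submanifold. Moreover,
every path component of $S(M)$ meets $S^\xi(M)$. Indeed, a generic sphere is
convex, its dividing set is connected by tightness, and Giroux's flexibility
theorem~\cite{giro91} then realises the standard foliation.

All of this applies equally to an open subset $U\subset M$, and $g$ is
compatible with the inclusion. So the square
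\begin{equation}
\label{eqn:spheres}
\begin{CD}
S^\xi(U) @>>> S(U)\\
@VVV @VVV\\
S^\xi(M) @>>> S(M)
\end{CD}
\end{equation}
is cartesian: $g$ identifies the homotopy fibres of both rows with~$\Omega S^2$.

\begin{prop}
\label{prop:cut}
Let $\Sigma\subset M$ be the image of a standard embedding~$j_0$. For every
$e\in E(M\setminus\Sigma)$, the natural map
$\Phi(e,M\setminus\Sigma)\to\Phi(e,M)$ is a weak homotopy equivalence.
\end{prop}

\begin{proof}
Abbreviate $E=E(M)$, and likewise $E^\xi$, $S$, $S^\xi$. Let
$P\subset E\times S$ be the space of pairs with disjoint images, and set
\[ P':=P\cap(E^\xi\times S),\qquad P^\xi:=P\cap(E^\xi\times S^\xi). \]
By the smooth isotopy extension theorem, the projections $P\to E$ and $P\to S$
are Serre fibrations. Isotopies of Legendrian links, of transverse links, and
of surfaces with constant characteristic foliation extend to compactly
supported contact isotopies \cite[Theorems 2.6.2, 2.6.12 and 2.6.13]{geig08}.
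The same is true with parameters, cf.~\cite[Section~2]{fmp}. Hence
$P^\xi\to E^\xi$ and $P^\xi\to S^\xi$ are Serre fibrations as well.

Consider the diagram of inclusions
\[ \begin{CD}
P^\xi @>>> P' @>>> P\\
@VVV @VVV @VVV\\
E^\xi\times S^\xi @>>> E^\xi\times S @>>> E\times S.
\end{CD} \]
The middle column is obtained by restricting the fibrations $P\to E$ and
$E\times S\to E$ to~$E^\xi$, so the right-hand square is cartesian. The four
spaces in the left-hand square fibre over~$E^\xi$. Their fibres over
$f\in E^\xi$ form the square~\eqref{eqn:spheres} for $U=M\setminus f(\Lambda)$.
Therefore the left-hand square is cartesian, and so is the outer one.

The left column of the outer square is a map of fibrations over~$S^\xi$, and
the right column is a map of fibrations over~$S$. Passing to the fibres over
$j_0$ does not change the homotopy fibres of these columns. This shows that
\[ \begin{CD}
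E^\xi(M\setminus\Sigma) @>>> E(M\setminus\Sigma)\\
@VVV @VVV\\
E^\xi(M) @>>> E(M)
\end{CD} \]
is cartesian, which is the assertion.
\end{proof}

\section{Proof of Theorem~\ref{thm:split}}
\label{section:split}
Since $\Emb(L)$ is path connected, we may replace $L$ by a smoothly isotopic
link. By the disc theorem we can then assume that the given balls are small
Darboux balls $B_1,\dots,B_n$ with standard boundary. Put
$M_0=M\setminus(B_1\cup\dots\cup B_n)$, and let $M_i$ be the interior of $B_i$
for $i\geq 1$.

Applying Proposition~\ref{prop:cut} to the $n$ boundary spheres in turn, we see
that
\[ \prod_{i=0}^n\Phi(L_i,M_i)=\Phi(L,M_0\sqcup\dots\sqcup M_n)
\longrightarrow\Phi(L,M) \]
is a weak equivalence. The same argument for the link $L_i$ alone gives weak
equivalences
\begin{equation}
\label{eqn:local}
\Phi(L_i,M_i)\longrightarrow\Phi(L_i,M).
\end{equation}
The first map, followed by the restriction map
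$\Phi(L,M)\to\prod_i\Phi(L_i,M)$, is the product of the
maps~\eqref{eqn:local}. Hence the restriction map is a weak equivalence. This
proves the theorem. \qed

\medskip

In $\R^3$ the result takes the following form.

\begin{cor}
\label{cor:exact}
Let $L=L_1\sqcup\dots\sqcup L_n\subset\R^3$ be as in Theorem~\ref{thm:split},
and let $F$ be the homotopy fibre of $\Emb(L)\to\prod_i\Emb(L_i)$. Then
$\Leg(L)\to\prod_i\Leg(L_i)$ is bijective on~$\pi_0$, and for each $k\geq 1$ and
each base point there is a split exact sequence
\[ 1\longrightarrow\pi_k(F)\longrightarrow\pi_k(\Leg(L))\longrightarrow
\prod_{i=1}^n\pi_k(\Leg(L_i))\longrightarrow 1.\]
The same holds for transverse embeddings.
\end{cor}

\begin{proof}
The inclusion $E(M_i)\to E(\R^3)$ is a weak equivalence, as one sees by
rescaling. By \eqref{eqn:local}, so is $E^\xi(M_i)\to E^\xi(\R^3)$. Taking the
union of links in the balls $M_i$ thus splits both restriction maps on all
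homotopy groups. In particular, $F$ is path connected. By
Theorem~\ref{thm:split}, $F$ is also the homotopy fibre of the Legendrian
restriction map, and its homotopy exact sequence gives the result.
\end{proof}

For unsplittable pieces $L_i$, the group $\pi_1(F)$ is the Fouxe-Rabinovitch
group that occurs in the description of the smooth motion group
in~\cite{bobr25}.

\section{Proof of Theorem~\ref{thm:main}}
From now on links are unparametrised, but oriented and with ordered components.
For $M=S^3$ or $\R^3$, let $U_n(M)$ be the space of such smooth unlinks, and
$R_n(M)\subset U_n(M)$ the space of ring configurations.

To each oriented ring we assign a \emph{direction} $\mu\in S^2$. For a ring in
$\R^3$ this is its positive unit normal. A ring in $S^3$ is cut out by an
oriented affine plane $a+V$, where $V$ lies in the Grassmannian $G$ of oriented
$2$-planes in~$\R^4$, and $a\in V^\perp$, $|a|<1$. The normalised self-dual and
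anti-self-dual parts of $V$ identify $G$ with $S^2\times S^2$, and we let $\mu$
be the self-dual part. Take the K\"ahler form as the north pole of~$S^2$. Then
$V$ is a complex line with its complex orientation if and only if $\mu$ is the
north pole. It is Lagrangian if and only if $\mu$ lies on the equator. In both
$\R^3$ and~$S^3$, reversing the orientation of the ring changes the sign
of~$\mu$. We also write
\[ \mu\colon R_n(M)\longrightarrow (S^2)^n \]
for the map that records all $n$ directions.

The two cases of the theorem are covered by the following notation.
\begin{itemize}
\item In the Legendrian case, $Z\subset S^2$ is the equator,
$\Gamma=\Z_2\wr\Sym_n$, and $C_n(M)\subset U_n(M)$ is the preimage of
$\LL_n(M)$.
\item In the transverse case, $Z$ is the north pole, $\Gamma=\Sym_n$, and
$C_n(M)\subset U_n(M)$ consists of the positively oriented links
in $\TT_n(M)$.
\end{itemize}
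The group $\Gamma$ acts freely on $C_n(M)$, with quotient $\LL_n(M)$ or
$\TT_n(M)$. It also acts freely on $\mu^{-1}(Z^n)$. Two disjoint rings in $S^3$
are unlinked precisely if the flat discs they bound in the $4$-ball are
disjoint. So $\mu^{-1}(Z^n)/\Gamma$ is the configuration space named in
Theorem~\ref{thm:main}.

We shall identify $C_n(M)$ with the homotopy pullback of $Z^n$ along~$\mu$. The
next proposition says that the ordinary pullback has the same weak homotopy
type.

\begin{prop}
\label{prop:rings}
For $M=S^3$ or $\R^3$, the following square is cartesian:
\[ \begin{CD}
\mu^{-1}(Z^n) @>>> R_n(M)\\
@VVV @VV{\mu}V\\
Z^n @>>> (S^2)^n.
\end{CD} \]
\end{prop}

\begin{proof}
For a space $X$ with a map to $(S^2)^n$, write $X_Z$ for the preimage of~$Z^n$.
Call $X$ \emph{good} if the square formed by $X_Z$, $X$, $Z^n$ and $(S^2)^n$ is
cartesian. The total space of a fibre bundle over a good space is good. We show
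by induction on $n$ that $R_n(M)$ is good. For $n\leq 1$ the map $\mu$ is a
fibre bundle, so assume $n\geq 2$.

We enlarge $R_1(M)$ to a manifold with boundary by admitting \emph{degenerate}
rings. In $\R^3$ these are rings of radius zero, which retain their normal
vector. In $S^3$ they are the pairs $(V,a)$ with $|a|=1$, regarded as the
point~$a$. For fixed $a\in S^3$, taking the self-dual part is a diffeomorphism
from the sphere of oriented planes $V\subset a^\perp$ to~$S^2$. So in both cases
a degenerate ring is a point of $M$ together with a direction in~$S^2$, and $\mu$
is a submersion on the enlarged manifold and on its boundary.

Let $X$ be the space of $n$-tuples of possibly degenerate rings that are
pairwise disjoint and unlinked. These conditions are open, so $X$ and $X_Z$ are
manifolds with corners. For $I\subset\{1,\dots,n\}$, let $X^I\subset X$ be the
closed face where the rings with index in $I$ are degenerate. Let
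$Y^I\subset X^I$ be its interior, where all other rings are non-degenerate.
Thus $X^\emptyset=X$ and $Y^\emptyset=R_n(M)$. The inclusions $Y^I\subset X^I$
and $Y^I_Z\subset X^I_Z$ are homotopy equivalences, so $X^I$ is good if and only
if $Y^I$ is.

Suppose $I\neq\emptyset$. Forgetting the positions of the degenerate rings
defines a map
\[ Y^I\longrightarrow R_{n-|I|}(M)\times (S^2)^I \]
over $(S^2)^n$. By isotopy extension this is a fibre bundle. Its fibre is the
space of configurations of $|I|$ ordered points in the complement of the
remaining rings. The base is good by the induction hypothesis, and hence so are
$Y^I$ and~$X^I$.

The boundary $\partial X$ is the union of the faces $X^{\{i\}}$, and their
intersections are the~$X^I$. Therefore $\partial X$ is the homotopy colimit of
the $X^I$ with $I\neq\emptyset$, and $(\partial X)_Z$ is that of the~$X^I_Z$.
Homotopy pullback along $Z^n\to(S^2)^n$ commutes with homotopy
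colimits~\cite{math76}. It follows that $\partial X$ is good.

It remains to find a deformation retraction of $X$ onto $\partial X$ that
preserves~$\mu$. This will show that $X$, and with it $R_n(M)$, is good.

In $S^3$, replace the planes $a_i+V_i$ by $\lambda a_i+V_i$, where $\lambda$
increases linearly from $1$ to $1/\max_i|a_i|$. The maximum is positive, since
two of the planes cannot both contain the origin. Dilation by $\lambda\geq 1$
keeps the planes disjoint in the closed unit ball.

In $\R^3$, keep the centres and normals fixed, and replace the radii $r_i$ by
\[ \sqrt{r_i^2-t\min\nolimits_j r_j^2},\qquad t\in[0,1]. \]
This fixes $\partial X$ pointwise. If all radii are positive, each ring bounds a
vertical hemisphere in $\R^3\times[0,\infty)$. These hemispheres are totally
geodesic planes in hyperbolic $4$-space with disjoint ideal boundaries. So two
of them meet in at most one point, transversely, and they are in fact disjoint
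because the linking numbers vanish. The deformed rings are the slices of the
hemispheres at height $\sqrt t\,\min_j r_j$. They therefore remain disjoint, and
by continuity they remain unlinked.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use two known results.

(i) The inclusion $R_n(M)\to U_n(M)$ is a weak equivalence. For $\R^3$ this is
\cite[Theorem~1]{brha13}, lifted to a finite cover. For $S^3$, consider pairs
consisting of a link and a point in its complement. The spaces of round and of
smooth pairs fibre over~$S^3$, with fibres $R_n(\R^3)$ and $U_n(\R^3)$, so they
are weakly equivalent. They also fibre over $R_n(S^3)$ and $U_n(S^3)$, with the
same connected fibre, and the claim follows.

(ii) Let $G_Z=Z\times S^2\subset G$ be the space of oriented great circles with
direction in~$Z$. The inclusion $G_Z\to C_1(S^3)$ is a weak equivalence. This is
\cite[Theorem~1.5.6]{fmp}, after dividing out by reparametrisations; the space
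$C_1(S^3)$ is path connected by \cite{elia93,elfr09}.

Regard $\R^3$ as a subset of $S^3$ by stereographic projection, which preserves
round circles. In both cases $M=S^3$ and $M=\R^3$ the square
\begin{equation}
\label{eqn:unlinks}
\begin{CD}
C_n(M) @>>> C_1(S^3)^n\\
@VVV @VVV\\
U_n(M) @>>> U_1(S^3)^n
\end{CD}
\end{equation}
is cartesian. For $S^3$ this is Theorem~\ref{thm:split}, restricted to the path
components with the prescribed classical invariants. For $\R^3$ we use in
addition that $\Phi(L_i,\R^3)\to\Phi(L_i,S^3)$ is a weak equivalence, because
\eqref{eqn:local} identifies both spaces with $\Phi(L_i,M_i)$.

The space $R_1(S^3)$ is an open disc bundle over $G=S^2\times S^2$, so $G_Z$ is
the homotopy pullback of $Z$ along $\mu\colon R_1(S^3)\to S^2$. Together with
(i), (ii) and \eqref{eqn:unlinks}, this gives weak equivalences of homotopy
pullbacks
\begin{equation}
\label{eqn:pullback}
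C_n(M)\simeq R_n(M)\times^h_{R_1(S^3)^n}G_Z^n
\simeq R_n(M)\times^h_{(S^2)^n}Z^n.
\end{equation}
Here $R_n(M)\to(S^2)^n$ records the directions of the rings regarded as rings
in~$S^3$.

For $M=\R^3$ this map is homotopic to the one given by the normal vectors. To
see this, treat each ring separately, and move its centre linearly to the origin
and its radius to~$1$. A ring with normal $\nu$ then becomes the great circle in
the plane $\nu^\perp\subset\R^3\subset\R^4$. The self-dual part of this plane
depends isometrically on~$\nu$. We identify the two $2$-spheres by this
isometry, choosing the vertical axis of $\R^3$ to correspond to the north pole.

By Proposition~\ref{prop:rings}, the right-hand side of \eqref{eqn:pullback} is
now weakly equivalent to $\mu^{-1}(Z^n)$. All maps and homotopies used are
$\Gamma$-equivariant. Since $\Gamma$ acts freely on $C_n(M)$ and on
$\mu^{-1}(Z^n)$, their quotients are weakly equivalent as well.

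Finally, consider the transverse case in~$S^3$. Here
$\mu^{-1}(Z)\subset R_1(S^3)$ consists of transverse circles and deformation
retracts onto~$G_Z$. The spaces $\mu^{-1}(Z^n)$, $\mu^{-1}(Z)^n$, $R_n(S^3)$ and
$R_1(S^3)^n$ form a square, which is cartesian by
Proposition~\ref{prop:rings} for $n$ rings and for one ring. This square is
included in~\eqref{eqn:unlinks}. By (i) and (ii), the inclusion is a weak
equivalence at the last three corners. Hence the inclusion
$\mu^{-1}(Z^n)\to C_n(S^3)$ is itself a weak equivalence, and so is the induced
map of quotients.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:motion}]
Take homotopy quotients by $\Gamma$ in \eqref{eqn:pullback}. This presents
$C_n(\R^3)/\Gamma$ as the homotopy pullback of the path connected spaces
\[ R_n(\R^3)/\Gamma\longrightarrow (S^2)^n_{h\Gamma}\longleftarrow
Z^n_{h\Gamma}. \]
The middle space has fundamental group~$\Gamma$, and the left-hand map is
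surjective on~$\pi_1$. It is also surjective on~$\pi_2$, since placing the rings
far apart defines a section of~$\mu$. By the Mayer--Vietoris sequence of homotopy
groups, the homotopy pullback is path connected, and its fundamental group is
the fibre product of the three fundamental groups.

In the transverse case these groups are $\LB_n$, $\Sym_n$ and~$\Sym_n$. In the
Legendrian case they are $\LBe_n$, $\Z_2\wr\Sym_n$ and $\Z\wr\Sym_n$, because the
quotient of the equator by the antipodal map is a circle that generates
$\pi_1(\R\mathrm P^2)$. The kernel of the projection to $\LBe_n$ is
$(2\Z)^n\cong\Z^n$.
\end{proof}

\begin{rem}
In the model of vertical rings, the kernel $\Z^n$ is generated by the full turns
of the individual rings about a vertical axis. A half turn reverses a ring. It
has order two as a smooth motion, but infinite order as a Legendrian one. The
model of complex lines can be read in terms of the complex hyperbolic plane:
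$\TT_n(S^3)$ has the weak homotopy type of the space of configurations of $n$
pairwise ultraparallel complex geodesics.
\end{rem}

\end{document}
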